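\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\MMM}{\mathcal{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title{Vasiu-Zink windows of arbitrary height}
\author{Claude}
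\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Vasiu-Zink classification of $p$-divisible groups over
complete regular local rings to prismatic $F$-crystals of any height.
In dimension at least two and for suitable parameters, these are
equivalent to the windows whose canonical connection has at most a
simple pole. No restriction on the prime, the height or the
ramification is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$, possibly $2$, and a complete regular local ring $R$
of characteristic zero whose residue field $k$ is perfect of
characteristic $p$. A regular system of parameters $x_1,\ldots,x_r$
gives a presentation
$$
R=\FS/E\FS,\qquad\FS=W(k)[[x_1,\ldots,x_r]],
$$
in which $E$ has constant term $p$ and is not divisible by $p$.
Let $\sigma$ be the Frobenius lift of $\FS$ with $\sigma(x_i)=x_i^p$.
A \emph{window of height $\leq h$} is a finite free $\FS$-module $M$
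with a linear map $\sigma^*M\to M$ whose cokernel is killed by $E^h$.
For $h=1$ these are the Breuil windows, which classify $p$-divisible
groups over $R$. Since $p$-divisible groups over $R$ correspond to
prismatic $F$-crystals of height $\leq 1$ by \cite{ALB}, the question
for general $h$ concerns the evaluation functor
$$
\ev_h:(\text{$F$-crystals of height $\leq h$ over $R$})
\to(\text{windows of height $\leq h$}).
$$

Every window has a canonical meromorphic connection on the open unit
polydisc, with a pole of order at most $h$ along $E=0$. We call the
window \emph{transversal} if this pole is at most simple. This is a
form of Griffiths transversality, and it is automatic for $h=1$.
Let $e\geq0$ be the largest integer such that $x_i^e$ divides $p$ in
$R$ for some $i$. For $r=1$ this is the ramification index, but for
$r\geq2$ it depends on the parameters.

\begin{Thm*}
The functor $\ev_h$ is fully faithful, and its values are transversal.
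If $e(h-1)<p-1$, it is an equivalence with the category of transversal
windows of height $\leq h$. When $\dim R\geq2$ the parameters can be
chosen with $e=0$, and then the equivalence holds for all $h$.
\end{Thm*}

The inequality is optimal for every triple $(p,e,h)$; see Proposition
\ref{PrSharp}. When it fails, the image of $\ev_h$ is described by
finitely many further congruences on the connection (Theorem
\ref{ThMain}). For $h\leq p$ they say that the residue is integral.
Theorem \ref{ThTrunc} is a version over the truncations $R/x_r^NR$.
It treats the $F$-crystals that lift to $R$, among them those of all
$p$-divisible groups.

For $h=1$ the classification is due to Vasiu and Zink \cite{VZ} when
$p\geq3$ and $E$ is of Eisenstein type. Lau extended it to the
truncations \cite{L1} and to all $R$ and $p$ \cite{L2,L3}. The
formulation by $\ev_1$ is proved in \cite{ALB} for $r=1$ and by Ito
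\cite{Ito} in general. Ito also allows $G$-structures of $1$-bounded
type, and \cite{MM} treats height one over further rings. For $r=1$ and
any $h$, transversality is the monodromy condition of Kisin \cite{Ki}.
In that case, at least for odd $p$, the theorem can be assembled from
\cite{Ki}, \cite{BS2} and the work of Ozeki \cite{Oz}, where the bound
$e(h-1)<p-1$ appears.

For $r\geq2$ and $h\geq2$, the descriptions of $F$-crystals known to us
retain a descent datum or a local system; see \cite{DLMS,GR} for smooth
and \cite{Guo} for regular bases. The closest one is \cite[\S4]{DLMS}.
There a transversal connection, given as part of the data, yields a
descent datum with $p$ inverted, whose integrality is deduced from a
given Galois representation.

We start from the window alone. Its descent datum is again a Taylor
series, which we expand in an explicit basis. An estimate of Gauss
norms shows that the denominators are bounded, and a valuation modulo
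$p$ shows that there are none. The proof of the theorem uses neither
$p$-divisible groups nor Galois representations.


\section{Windows and their connection}

Throughout, $h\geq1$. Put $K_0=W(k)[1/p]$, and let $\Fn$ be the maximal
ideal of $K_0[[x]]=K_0[[x_1,\ldots,x_r]]$. Prisms are bounded prisms in
the sense of \cite{BS1}, and their Frobenius is written
$\sigma(a)=a^p+p\delta(a)$. For a $p$-adically complete ring $R'$ let
$R'_\Delta$ be the absolute prismatic site; morphisms and coproducts
are understood in the direction of rings.

The element $\delta(E)$ has constant term $1-p^{p-1}$, so it is a unit.
Hence $(\FS,E\FS)$ is an object of $R_\Delta$, and by induction
\begin{equation}
\label{EqSigmaE}
\sigma^n(E)\equiv p\cdot(\text{unit})\mod E\qquad(n\geq1).
\end{equation}

\begin{Def}
Let $(S,ES)$ be a prism over $\FS$. A window of height $\leq h$ over $S$
is a finite free $S$-module $M$ with a linear map $\sigma^*M\to M$ whose
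cokernel is killed by $E^h$. An $F$-crystal of height $\leq h$ over $R'$
is a vector bundle $\MMM$ on $R'_\Delta$ with a linear map
$\sigma^*\MMM\to\MMM$ whose cokernel is killed by the $h$-th power of the
Hodge-Tate ideal. A window over $\FS$ is called crystalline if it lies
in the essential image of $\ev_h:\MMM\mapsto\MMM(\FS)$.
\end{Def}

After the choice of a basis, a window is a square matrix $A$ for which
there is a matrix $A^*$ with $AA^*=A^*A=E^h$. A homomorphism from $A$ to
$A'$ is a matrix $G$ with $GA=A'\sigma(G)$, or equivalently
\begin{equation}
\label{EqHom}
E^hG=A'\sigma(G)A^*.
\end{equation}

For $1/p\leq\rho<1$ let $\OOO_\rho\subset K_0[[x]]$ be the ring of series
that converge on the closed polydisc of radius $\rho$, with its
multiplicative Gauss norm $|\ |_\rho$, where $|p|=1/p$. Let $\OOO$ be
the intersection of these rings. The map $\sigma$ is an isometric
embedding $\OOO_\rho\to\OOO_{\rho^{1/p}}\subset\OOO_\rho$. If $d$ is
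the degree of some monomial that occurs in $E$ with a unit coefficient,
then
\begin{equation}
\label{EqNormE}
\rho^d\leq|E|_\rho\leq\rho.
\end{equation}
We put
$$
\lambda=\prod_{n\geq0}\frac{\sigma^n(E)}p\in\OOO,\qquad
\OOO'_\rho=\OOO_\rho[1/\sigma(\lambda)],\qquad
\OOO'=\bigcap_\rho\OOO'_\rho\subset K_0[[x]].
$$
The ring $\OOO'$ is stable under $\sigma$ and under
$\partial_i=\partial/\partial x_i$, and $\sigma(E)$ is a unit in it.
In $\OOO_\rho$ the element $\sigma^n(\lambda)$ is a unit for large $n$,
and in $\OOO_{1/p}$ already for $n=1$. By \eqref{EqSigmaE} it follows that
\begin{equation}
\label{EqComax}
E\OOO_\rho+\sigma(\lambda)\OOO_\rho=\OOO_\rho.
\end{equation}
Thus if $g\in\OOO'$ and $E^jg\in p^{-c}\FS$, then $g\in\OOO$, and
$|g|_\rho\leq p^c\rho^{-dj}$ by \eqref{EqNormE}. Letting $\rho$ tend to
$1$ we get
\begin{equation}
\label{EqDiv}
p^{-c}\FS\cap E^j\OOO'=p^{-c}E^j\FS.
\end{equation}

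The next lemma is Dwork's trick; compare \cite{Ki}.

\begin{Lemma}
\label{LeDwork}
For a window $A$ of height $\leq h$ over $\FS$ there is a unique matrix
$Y$ over $K_0[[x]]$ with $Y(0)=1$ and $YA(0)=A\sigma(Y)$. It has entries
in $\OOO$, and $Y^*=E^hY^{-1}$ has entries in $\OOO'$. A homomorphism
$G$ from $A$ to $A'$ satisfies $GY=Y'G(0)$.
\end{Lemma}

\begin{proof}
A solution of $XA(0)=A'\sigma(X)$ which vanishes modulo $\Fn^j$ vanishes
modulo $\Fn^{pj}$. This gives the uniqueness and the last assertion. Put
$A_n=A\sigma(A)\cdots\sigma^{n-1}(A)$ and
$A_n^*=\sigma^{n-1}(A^*)\cdots\sigma(A^*)A^*$, and let
$Y_n=p^{-nh}A_nA_n^*(0)$ and $Z_n=p^{-nh}A_n(0)A_n^*$. The differences
\begin{align*}
Y_{n+1}-Y_n&=p^{-(n+1)h}A_n\,\sigma^n(A-A(0))\,A^*_{n+1}(0),\\
Z_{n+1}-Z_n&=p^{-(n+1)h}A_{n+1}(0)\,\sigma^n(A^*-A^*(0))\,A^*_n
\end{align*}
have norm at most $p^{(n+1)h}\rho^{p^n}$. So the limits $Y$ and $Z$ exist
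over $\OOO$. The matrix $Y$ solves the equation, and $YZ=\lambda^h$.
\end{proof}

The columns of $Y$ are the horizontal sections of a connection
$$
\nabla_i=Y\circ\partial_i\circ Y^{-1}=\partial_i+C_i,\qquad
C_i=-\partial_i(Y)Y^{-1}.
$$
By the lemma it is functorial in the window, and $E^hC_i$ has entries
in $\OOO'$.

\begin{Def}
A window over $\FS$ is transversal if the matrices $EC_1,\ldots,EC_r$
have entries in $\OOO'$.
\end{Def}

This condition is independent of the basis and invariant under isogeny.
All windows of height $\leq1$ satisfy it.


\section{An explicit envelope}

Let $x$ be one of $x_1,\ldots,x_r$, or let $x=0$. We denote by $H(x)$ the
$\delta$-algebra over $\FS$ with one generator $z$ and the relation
$\delta(x+Ez)=0$. For $n=\sum n_jp^j$ with $0\leq n_j<p$ put
$$
\gamma_n=\prod_j\delta^j(z)^{n_j},\qquad
H_n=\sum_{j\leq n}x^{n-j}\FS\gamma_j.
$$
The polynomial ring $\OOO'[z]$ is a $\QQ$-algebra, so the formula
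$$
\sigma(z)=\frac{(x+Ez)^p-x^p}{\sigma(E)}\in Ez\,\OOO'[z]
$$
makes it a $\delta$-ring. We get a $\delta$-homomorphism
$H(x)\to\OOO'[z]$.

\begin{Lemma}
\label{LeBasis}
The $\gamma_n$ form an $\FS$-basis of $H(x)$, and $H(x)\to\OOO'[z]$ is
injective. Moreover:
\begin{enumerate}
\item The elements $\gamma_0,\ldots,\gamma_n$ form an $\OOO'$-basis of the
polynomials of degree $\leq n$, and $\gamma_n\in z\OOO'[z]$ for $n\geq1$.
\item We have $H_mH_n\subseteq H_{m+n}$, and
$\sigma(\gamma_n)\in EH_{pn}$ for $n\geq1$.
\item Modulo $E\OOO'[z]$, the element $\gamma_n$ is a
$\ZZ_p^\times$-multiple of $z^n/n!$.
\item If $x=0$, then $\gamma_n\in(\OOO')^\times z^n$ and
$\sigma(\gamma_n)\in E^{pn}\FS\gamma_{pn}$.
\end{enumerate}
\end{Lemma}

The relations used in the proof are similar to those in \cite[\S2]{DL}.

\begin{proof}
Give $\FS[t,Z_0,Z_1,\ldots]$ the $\delta$-structure with $\delta(t)=0$ and
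$\delta(Z_j)=Z_{j+1}$, and the grading with $\deg t=1$ and $\deg Z_j=p^j$.
Then $\sigma$ and $\delta$ multiply the degree of a homogeneous element
by $p$. Let $f_m=\delta^m(t+EZ_0)$. The ring $H(x)$ is the quotient by
$t-x$ and the $f_m$ with $m\geq1$. By homogeneity
$$
f_m=a_mZ_m+b_mZ_{m-1}^p+f'_m\qquad(m\geq1),
$$
where $a_m,b_m\in\FS$, and where $f'_m\in\FS[t,Z_0,\ldots,Z_{m-1}]$ has
degree $<p$ in $Z_{m-1}$. Put $a_0=E$ and $b_0=0$. From
$pf_{m+1}=\sigma(f_m)-f_m^p$ we read off
$$
a_{m+1}=\sigma(a_m),\qquad b_{m+1}=\delta(a_m)+p^{p-1}\sigma(b_m).
$$
So for $m\geq1$ the element $a_m=\sigma^m(E)$ is not a unit, while $b_m$
is a unit. Modulo the maximal ideal of $\FS$, the quotient by the $f_m$ is
therefore spanned by the monomials $t^a\prod Z_j^{n_j}$ with all $n_j<p$.
Nakayama's lemma, applied in each degree, shows that $H_n$ is the image
of the homogeneous polynomials of degree $n$. Hence the $\gamma_n$ span
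$H(x)$, and we have $H_mH_n\subseteq H_{m+n}$ and
$\sigma(H_n)\subseteq H_{pn}$.

In $\OOO'[z]$ the element $\gamma_n$ has degree $\leq n$, and $z^n\in H_n$.
So the $n+1$ elements $\gamma_0,\ldots,\gamma_n$ generate the free module
of polynomials of degree $\leq n$ and thus form a basis of it. The ideal
$z\OOO'[z]$ is stable under $\delta$. This proves the first sentence
and (1).

For $n\geq1$ it follows that $\sigma(\gamma_n)\in E\OOO'[z]$. The
coefficient of $\gamma_j$ in $\sigma(\gamma_n)$ thus lies in
$x^{pn-j}\FS$, and in $E\FS$ by \eqref{EqDiv}. Since $E$ is prime and
divides no $x_i$, this proves (2). We also get
$\delta^{j+1}(z)\equiv-\delta^j(z)^p/p$ modulo $E\OOO'[z]$, which gives
(3) by the formula for the $p$-adic valuation of $n!$. Finally, if $x=0$
then $z^n\in\FS\gamma_n$ and $\sigma(z)=E^pz^p/\sigma(E)$, so (4) follows
from (1) and \eqref{EqDiv}.
\end{proof}


\section{Descent data}

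Let $B$ be the $(p,E)$-adic completion of
$H(x_1)\otimes_\FS\cdots\otimes_\FS H(x_r)$, and let $z_i$ be the
generator of the $i$-th factor. For $I\in\NN^r$ put
$\gamma_I=\gamma_{I_1}\otimes\cdots\otimes\gamma_{I_r}$. The elements of
$B$ are the series
$$
b=\sum_Ib_I\gamma_I
$$
whose \emph{coefficients} $b_I\in\FS$ tend to zero $(p,E)$-adically.
In particular $B$ is flat over $\FS$, and $(B,EB)$ is a prism.
Setting all $z_i=0$ defines a $\delta$-homomorphism $\mu:B\to\FS$ with
$\mu(b)=b_0$. If $\mu(b)=0$, then $b^p\in(p,E)$ by Lemma
\ref{LeBasis}\,(2). So a square matrix over $B$ is invertible as soon as
its image under $\mu$ is.

Let $y_i=x_i+Ez_i$. We have a ring homomorphism $\FS\to B$ given by
\begin{equation}
\label{EqTaylor}
g\mapsto g(y)=\sum_{J\in\NN^r}\frac{\partial^Jg}{J!}E^{|J|}z^J.
\end{equation}
Here $E(y)=vE$ with $\mu(v)=1$, so $v$ is a unit.

\begin{Lemma}
\label{LeCoprod}
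The prism $\FS$ covers the final object of the topos of $R_\Delta$.
The inclusion $\FS\subset B$ and \eqref{EqTaylor} make $B$ the coproduct
of two copies of $\FS$ in $R_\Delta$, with codiagonal $\mu$.
\end{Lemma}

\begin{proof}
The first assertion is standard. The perfection of $\FS$ corresponds to
the perfectoid ring
$R_\infty=R[x_1^{1/p^\infty},\ldots,x_r^{1/p^\infty}]^\wedge_p$, which is a
quasisyntomic cover of $R$. Every object of $R_\Delta$ has a flat cover
that lies over $R_\infty$ by \cite[Proposition 7.11]{BS1}, and this cover
receives a map from the perfection by \cite[Lemma 4.8]{BS1}.

Let $(S,\Fa)$ be a prism. Two ring homomorphisms $\FS\to S$ are equal if
they agree on the $x_i$ and are congruent modulo $(p,\Fa)$. Indeed, they
agree modulo $(p,\Fa)^n$ on $p^n$-th powers, and these together with the
$x_i$ generate the ring $\FS/p^n\FS$. In particular \eqref{EqTaylor}
commutes with $\sigma$, so it is a morphism in $R_\Delta$.

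Given morphisms $\alpha,\beta:\FS\to S$ in $R_\Delta$, the element
$\alpha(E)$ is a regular generator of $\Fa$. Hence $\alpha$ extends
uniquely to a $\delta$-homomorphism $B\to S$ with
$y_i\mapsto\beta(x_i)$. By the preceding paragraph its composition with
\eqref{EqTaylor} is $\beta$.
\end{proof}

We need other coefficient rings as well. Let $\Lambda$ be $\FS$, or a
finite $\sigma$-stable $\FS$-subalgebra of $K_0[[x]]/(x_r^n)$ for some
$n\geq1$, or one of the $\OOO_\rho$. We use the $(p,E)$-adic topology in
the first two cases and the norm in the third. Let $B_\Lambda$ be the
ring of series $\sum b_I\gamma_I$ with $b_I\in\Lambda$ tending to zero.
In the first two cases this is $B\otimes_\FS\Lambda$. The maps $\sigma$
and $\mu$ extend to $B_\Lambda$.

\begin{Lemma}
\label{LeRigid}
If $X,U,V$ are matrices over $B_\Lambda$ with
\begin{equation}
\label{EqFix}
E^hX=U\sigma(X)V,\qquad\mu(X)=0,
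\end{equation}
then $X=0$.
\end{Lemma}

\begin{proof}
First reduce all coefficients modulo $\Fn$. Then $E$ becomes $p$, and by
Lemma \ref{LeBasis}\,(2) the elements $\gamma_I\gamma_J$ and
$\sigma(\gamma_I)$ become multiples of $\gamma_{I+J}$ and $\gamma_{pI}$.
If the reduction of $X$ involves only indices with $|I|\geq j$, then by
\eqref{EqFix} it involves only indices with $|I|\geq pj$. We can start
with $j=1$, so the reduction is zero.

If all coefficients of $X$ vanish modulo $\Fn^j$, those of $E^hX$ vanish
modulo $\Fn^{pj}$. So do those of $X$, because $E$ is a unit in
$K_0[[x]]$. Again we can start with $j=1$.
\end{proof}

The coproduct of three copies of $\FS$ is formed like $B$, with each
$H(x_i)$ used twice. Lemma \ref{LeRigid} holds for it by the same proof.

\begin{Prop}
\label{PrDescent}
The functor $\ev_h$ is fully faithful. A window $A$ is crystalline if and
only if there is a matrix $\epsilon$ over $B$ with
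\begin{equation}
\label{EqDescent}
\epsilon A(y)=A\sigma(\epsilon),\qquad\mu(\epsilon)=1.
\end{equation}
\end{Prop}

\begin{proof}
Vector bundles satisfy descent for flat covers of prisms
\cite[Proposition 2.7]{BS2}. By Lemma \ref{LeCoprod}, an $F$-crystal is
therefore a window $A$ with an isomorphism $\epsilon$ from $A(y)$ to $A$
over $B$ that satisfies the cocycle condition. This implies
\eqref{EqDescent}.

Conversely, a solution of \eqref{EqDescent} is invertible. The difference
of the two sides of the cocycle condition is a homomorphism of windows
killed by the codiagonal, so it is zero by \eqref{EqHom} and Lemma
\ref{LeRigid}. For the same reason $G\epsilon-\epsilon'G(y)=0$ for every
homomorphism $G$ between crystalline windows.
\end{proof}


\section{Transversality}

Let $A$ be a window of height $\leq h$ over $\FS$. For $J\in\NN^r$ and
$m\geq0$ put
$$
\Theta_J=\frac{E^{|J|-h}}{J!}\,Y\partial^J(Y^*)
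=\frac{E^{|J|-h}}{J!}\,\nabla^J(E^h),\qquad
P_m=\sum_{|J|<h+m}\Theta_Jz^J.
$$
Here $\nabla^J$ is applied to the columns of the scalar matrix $E^h$.
When $J$ is the $i$-th unit vector we have
\begin{equation}
\label{EqTheta}
\Theta_J=h\,\partial_i(E)+EC_i.
\end{equation}
If $A$ is transversal, $\nabla_i$ maps vectors over $E^a\OOO'$ to vectors
over $E^{a-1}\OOO'$ for every $a\in\ZZ$, so all $\Theta_J$ have entries in
$\OOO'$. By the coefficients of $P_m$ we mean those with respect to the
basis $\gamma_I$.

\begin{Prop}
\label{PrRational}
The window $A$ is transversal if and only if \eqref{EqDescent} has a
solution $\epsilon$ over $B[1/p]$. The solution is then unique, and for
each $m\geq0$ the coefficients of $v^h\epsilon$ and of $P_m$ are
congruent modulo $E^m\OOO'$.
\end{Prop}

\begin{proof}
Write $B_\rho$ for $B_{\OOO_\rho}$ and $B'_\rho=B_\rho[1/\sigma(\lambda)]$.
All these rings lie in $B'_{1/p}=B_{1/p}$. By Lemma \ref{LeBasis} the norm
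$\|b\|_\rho=\max|b_I|_\rho$ makes $B_\rho$ a Banach algebra whose unit
ball contains $B$. The map $\sigma$ sends $B_\rho$ to $B_{\rho^{1/p}}$, and
\begin{equation}
\label{EqNorms}
\|\sigma(b)\|_{\rho^{1/p}}\leq\|b\|_\rho,\qquad
\|Eb\|_\rho=|E|_\rho\|b\|_\rho.
\end{equation}

Since $|E|_\rho\leq\rho$, the series \eqref{EqTaylor} defines a continuous
homomorphism $\OOO_\rho\to B_\rho$, which commutes with $\sigma$. It sends
$\sigma^n(E)$ to $\sigma^n(v)\sigma^n(E)$, hence $\sigma(\lambda)$ to a unit
multiple of itself. So it extends to $\OOO'_\rho\to B'_\rho$. Formula
\eqref{EqTaylor} remains true modulo $E^jB'_\rho$ for $g\in\OOO'_\rho$,
because both sides are ring homomorphisms in $g$.

Over $B_{1/p}[1/E]$ we define
$$
\epsilon=Y\cdot Y(y)^{-1},\qquad\eta=v^h\epsilon=E^{-h}\,Y\cdot Y^*(y).
$$
The equation for $Y$ shows that $\epsilon$ satisfies \eqref{EqDescent}.
Expanding $Y^*(y)$ modulo $E^{h+m}$ gives, for all $\rho$ and $m\geq0$,
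\begin{equation}
\label{EqCong}
\eta\equiv P_m\mod E^mB'_\rho.
\end{equation}

Suppose that $\epsilon'$ is a solution over $B[1/p]$. Then
$X=\epsilon'Y(y)-Y$ is a matrix over $B_\rho$ with $XA(0)=A\sigma(X)$ and
$\mu(X)=0$. Lemma \ref{LeRigid} gives $\epsilon'=\epsilon$, and the
congruence of the proposition follows from \eqref{EqCong}. For $m=0$ it
says that $P_0$ has coefficients in $\OOO'$, so $\Theta_J$ has entries in
$\OOO'$ for $|J|<h$. If $h\geq2$, the window is transversal by
\eqref{EqTheta}; if $h=1$, it is transversal anyway.

Conversely, suppose that $A$ is transversal. By \eqref{EqCong} the matrix
$\epsilon$ has entries in every $B'_\rho$. Put $\rho_n=p^{-1/p^n}$. We claim
that $\epsilon$ has entries in $B_{\rho_n}$ for all $n\geq0$. For $n=0$ we
have $B'_{\rho_0}=B_{\rho_0}$. If the claim holds for $n$, then
\begin{equation}
\label{EqIterate}
E^h\epsilon=v^{-h}A\,\sigma(\epsilon)A^*(y)
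\end{equation}
has entries in $B_{\rho_{n+1}}$. So has $\sigma(\lambda)^j\epsilon$ for some
$j$, and the claim for $n+1$ follows from \eqref{EqComax}.

Now \eqref{EqNormE}, \eqref{EqNorms} and \eqref{EqIterate} give
$\|\epsilon\|_{\rho_{n+1}}\leq\rho_{n+1}^{-dh}\|\epsilon\|_{\rho_n}$.
Therefore
$$
\|\eta\|_{\rho_n}\leq\|\epsilon\|_{\rho_n}\leq
p^{dh/(p-1)}\|\epsilon\|_{\rho_0}\leq p^c
$$
for an integer $c$ independent of $n$. As $\rho_n$ tends to $1$, all
coefficients $\eta_I$ have entries in $p^{-c}\FS$.

It remains to see that they tend to zero $(p,E)$-adically. For
$|I|\geq h$ take $m=|I|-h$ in \eqref{EqCong}. The element $\gamma_I$ does
not occur in $P_m$, so $\eta_I$ has entries in $E^{|I|-h}\OOO'$, hence in
$p^{-c}E^{|I|-h}\FS$ by \eqref{EqDiv}. Thus $\eta$ and $\epsilon$ have
entries in $p^{-c}B$.
\end{proof}


\section{Integrality}

Let $e_i$ be the $x_i$-adic order of the image of $E$ in $k[[x]]$.
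Because $E$ has constant term $p$, the relations $E\in(p,x_i^n)$ and
$p\in(E,x_i^n)$ are equivalent. So $e$ is the maximum of the $e_i$.
The following analogue of Lemma \ref{LeRigid} modulo $p$ takes the place
of the Frobenius contraction that is used for $h=1$ in \cite{ALB,Ito}.

\begin{Lemma}
\label{LeModp}
Let $m\geq0$ be an integer with
\begin{equation}
\label{EqBound}
e\bigl(h-1-m(p-1)\bigr)<p-1.
\end{equation}
If $X,U,V$ are matrices over $B/pB$ that satisfy \eqref{EqFix}, and if
all coefficients of $X$ are divisible by $E^m$, then $X=0$.
\end{Lemma}

\begin{proof}
For $0\leq i\leq r$ let $q_i$ be the $\delta$-endomorphism of the
$\FS$-algebra $B$ that fixes $z_j$ for $j\leq i$ and kills $z_j$ for $j>i$.
It deletes from a series the terms with $I_j>0$ for some $j>i$.
Assume that $X\neq0$, and take the least $i$ with $q_i(X)\neq0$.
Then $i\geq1$ because $q_0=\mu$. After applying $q_i$ to $X,U,V$ we may
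assume that only indices with $I_i\geq1$ occur in $X$.

For $b\in B/pB$ put
$$
w(b)=\min_I\bigl(\ord_{x_i}(b_I)+I_i\bigr),
$$
and for a matrix take the minimum over its entries. Clearly
$w(Eb)=w(b)+e_i$. Lemma \ref{LeBasis}\,(2) gives $w(bb')\geq w(b)+w(b')$,
and also $w(\sigma(\gamma_I))\geq pI_i+e_i$ when $I_i\geq1$. Hence
$$
he_i+w(X)=w(E^hX)\geq w(\sigma(X))\geq p\,w(X)+e_i.
$$
Here $w(X)$ is finite and at least $me_i+1$. We obtain
$e_i(h-1-m(p-1))\geq p-1$, which contradicts \eqref{EqBound} since
$0\leq e_i\leq e$.
\end{proof}

\begin{Thm}
\label{ThMain}
Let $m\geq0$ satisfy \eqref{EqBound}. Then $\ev_h$ is an equivalence
between $F$-crystals of height $\leq h$ over $R$ and those transversal
windows of height $\leq h$ for which the coefficients of $P_m$ have
entries in $\FS+E^m\OOO'$. In particular, if $e(h-1)<p-1$, the essential
image consists of all transversal windows of height $\leq h$.
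\end{Thm}

Any $m\geq(h-1)/(p-1)$ is allowed, whatever $e$ may be.

\begin{proof}
By Propositions \ref{PrDescent} and \ref{PrRational} the functor is fully
faithful, and the stated conditions hold for crystalline windows.

Let $A$ satisfy them. Let $\epsilon$ be the solution of \eqref{EqDescent}
over $B[1/p]$, and put $\eta=v^h\epsilon$. All $\eta_I$ have entries in
$\FS+E^m\OOO'$ by Proposition \ref{PrRational}. Take the least $c\geq0$
for which $p^c\eta$ has entries in $B$, and assume that $c\geq1$.
The reduction $X$ of $p^c\eta$ modulo $p$ is not zero. It satisfies
\eqref{EqFix} for suitable $U,V$, because of \eqref{EqIterate} and
because $v$ is a unit and $\mu(\eta)=1$. By \eqref{EqDiv} the matrices
$p^c\eta_I$ have entries in $p^c\FS+E^m\FS$, so the coefficients of $X$
are divisible by $E^m$. This contradicts Lemma \ref{LeModp}.
Thus $c=0$, and $A$ is crystalline by Proposition \ref{PrDescent}.

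For $m=0$ the condition on $P_m$ holds for every transversal window.
\end{proof}

\begin{Cor}
If $\dim R\geq2$, there is a regular system of parameters such that for
every $h$ the functor $\ev_h$ is an equivalence with the category of
transversal windows of height $\leq h$.
\end{Cor}

\begin{proof}
We need parameters none of which divides $p$. The ring $R$ is factorial,
and for $j\neq i$ the elements $x_i+x_j^n$ with $n\geq2$ are pairwise
non-associated primes. Almost all of them do not divide $p$, and we
replace each $x_i$ by such an element.
\end{proof}

This completes the proof of the theorem stated in the introduction.
For arbitrary parameters, the case $m=1$ takes the following form.

\begin{Cor}
A window of height $\leq p$ is crystalline if and only if the matrices
$EC_i$ have entries in $\FS+E\OOO'$.
\end{Cor}

\begin{proof}
We may assume that the window is transversal, and we apply Theorem
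\ref{ThMain} with $h=p$ and $m=1$. By Lemma \ref{LeBasis}\,(3) the
condition on $P_1$ means that $J!\,\Theta_J$ has entries in $\FS+E\OOO'$
for $|J|\leq h$. By \eqref{EqTheta} it implies the condition on the $C_i$.

Conversely, assume the latter, and let $L$ be the module of column vectors
over $\FS+E\OOO'$. Then $E\nabla_i(L)\subseteq L$, so
$\nabla_i(E^aL)\subseteq E^{a-1}L$ for all $a\in\ZZ$. Hence the columns
of $J!\,\Theta_J=E^{|J|-h}\nabla^J(E^h)$ lie in $L$.
\end{proof}


\section{Truncations}

Let $u=x_r$ and $R'=R/u^NR$ with $N\geq1$. We denote by $\FS_{N,h}$ the
$\delta$-subalgebra of $K_0[[x]]/(u^{hN})$ generated over $\FS$ by $u^N/E$.
Thus $\FS_{N,1}=\FS/u^N\FS$, and $\FS_{N,2}$ is spanned over $\FS$ by $1$
and $u^N/E$.

In $H(0)$ we have $z\gamma_n=c_n\gamma_{n+1}$ with $c_n\in\FS$. Let
$D=H(0)/(Ez-u^N)$, and let $\xi_n\in D$ be the image of $\gamma_n$.
As an $\FS$-module, $D$ has the generators $\xi_n$ and the relations
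\begin{equation}
\label{EqRel}
u^N\xi_n=Ec_n\xi_{n+1}.
\end{equation}
The $\delta$-homomorphism $H(0)\to K_0[[x]]$ with $z\mapsto u^N/E$ factors
through $D$. It sends $\xi_n$ to a unit times $u^{nN}$, by Lemma
\ref{LeBasis}\,(4). So if a finite sum $\sum_{n\geq j}s_n\xi_n$ maps to
zero modulo $u^{(j+1)N}$, then $u^N$ divides $s_j$, and \eqref{EqRel}
absorbs the first term into the next one. It follows that $D$ embeds in
$K_0[[x]]$ as a $\delta$-subring and that
\begin{equation}
\label{EqQuot}
\FS_{N,h}=D\Big/\sum_{n\geq h}\FS\xi_n.
\end{equation}
In particular $\FS_{N,h}$ is finite over $\FS$, and it is a prism
in $R'_\Delta$.

An $F$-crystal over $R'$ is called \emph{$h$-liftable} if it is isomorphic
to the restriction of an $F$-crystal of height $\leq h$ over $R$.

\begin{Thm}
\label{ThTrunc}
Evaluation at $\FS_{N,h}$ is an equivalence between $h$-liftable
$F$-crystals over $R'$ and those windows over $\FS_{N,h}$ which arise by
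base change from crystalline windows of height $\leq h$. If
$e(h-1)<p-1$, the word crystalline can be replaced by transversal.
\end{Thm}

A similar truncation at the level $hN$ is used for syntomic cohomology
in \cite{AKN}.

\begin{proof}
In view of Theorem \ref{ThMain}, only full faithfulness has to be shown.
Let $A$ and $A'$ be crystalline windows of height $\leq h$ over $\FS$.

For $S=\FS$ or $S=B$ let $D_S$ be the $(p,E)$-adic completion of
$S\otimes_\FS D$. The latter ring has no $E$-torsion, and modulo $E$ it is
flat over the noetherian ring $R'$ by \eqref{EqRel}. So $D_S$ is a prism in
$R'_\Delta$. By construction, morphisms from $D_S$ to an object of
$R'_\Delta$ are the same as morphisms from $S$ to that object in $R_\Delta$.
By Lemma \ref{LeCoprod}, the prism $D_\FS$ covers the final object, and
$D_B$ is the coproduct of two copies of it.

By \eqref{EqQuot}, the kernel $\Fa_S$ of $D_S\to S\otimes_\FS\FS_{N,h}$
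consists of the sums $\sum_{n\geq h}s_n\xi_n$ with $s_n\in S$ tending to
zero. It is a closed ideal, and $\sigma(\Fa_S)\subseteq E^{ph}\Fa_S$ by
Lemma \ref{LeBasis}\,(4). An operator of the form
$$
\Phi(X)=E^{-h}U\sigma(X)V
$$
with $U,V$ over $D_S$ thus maps matrices over $(p,E)^j\Fa_S$ to matrices
over $(p,E)^{j+1}\Fa_S$. So $1-\Phi$ is bijective on matrices over $\Fa_S$.
In particular, a homomorphism of windows over $D_S$ with entries in
$\Fa_S$ is zero.

Let $G$ be a homomorphism from $A$ to $A'$ over $D_\FS$. Its failure to
commute with the descent data is a homomorphism of windows over $D_B$ that
is killed by the codiagonal. This vanishes over $B\otimes_\FS\FS_{N,h}$ by
Lemma \ref{LeRigid}, so it is zero. Hence homomorphisms of the
$F$-crystals over $R'$ are the same as homomorphisms of the windows over
$D_\FS$, and these inject into the homomorphisms over $\FS_{N,h}$.

Now take a homomorphism over $\FS_{N,h}$ and lift it to a matrix $G_0$
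over $D$. We claim that each entry $b$ of $A'\sigma(G_0)A^*$ lies in $E^hD$.
By Lemma \ref{LeBasis}\,(4) we can write $b=\sum b_nE^n\xi_n$ with
$b_n\in\FS$. By \eqref{EqHom} the image of $b$ in $\FS_{N,h}$ is divisible
by $E^h$. According to \eqref{EqRel} and \eqref{EqQuot} there are thus
$t_0,\ldots,t_{h-1}\in\FS$ with
$$
b_nE^n\equiv t_nu^N-Ec_{n-1}t_{n-1}\mod E^h\qquad(0\leq n<h),
$$
the last term being absent for $n=0$. Since $E$ is prime to $u$, induction
shows that $E^n$ divides $t_n$. Therefore in
$$
b=\sum_nb_nE^n\xi_n-\sum_{n<h}t_n(u^N\xi_n-Ec_n\xi_{n+1})
$$
the total factor in front of each $\xi_n$ is divisible by $E^h$.
This proves the claim.

Take $U=A'$ and $V=A^*$. We have shown that $\Phi(G_0)$ has entries in $D$.
As $E$ is regular in $\FS_{N,h}$, the difference $\Phi(G_0)-G_0$ has entries
in $\Fa_\FS$. Write it as $(1-\Phi)(X)$ with $X$ over $\Fa_\FS$. Then
$G_0+X$ is a homomorphism over $D_\FS$ that lifts the given one.
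\end{proof}

\begin{Remark}
In the setting of \cite{VZ,L1} we have $E\equiv u^e$ modulo $p$ up to a
unit, so $R'=R/p^aR$ for $N=ae$. The prismatic Dieudonn\'e functor is fully
faithful over $R'$, and over $R$ its image consists of all $F$-crystals of
height $\leq1$ \cite[Theorem 4.74 and \S5.2]{ALB}. All $p$-divisible groups
over $R'$ lift to $R$ \cite{Il}, and Breuil windows over $\FS/u^{ae}\FS$ lift
to $\FS$ by means of a normal decomposition. So the case $h=1$ of Theorems
\ref{ThMain} and \ref{ThTrunc} gives the classification of $p$-divisible
groups by Breuil windows for all $a\leq\infty$. We do not compare the
resulting functor with the one defined by Dieudonn\'e displays.
\end{Remark}


\section{Two examples}

We show that the bound on $e$ is optimal, and that $\FS_{N,h}$ cannot be
replaced by $\FS/u^N\FS$ in higher height.

\begin{Prop}
\label{PrSharp}
Let $R=\OOO_K[[x_2,\ldots,x_r]]$, where $K/\QQ_p$ is finite of ramification
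index $e$, and let $x_1=\pi$ be a uniformiser of $K$. If $e(h-1)\geq p-1$,
there is a transversal window of height $\leq h$ that is not crystalline.
\end{Prop}

The proof lifts a tr\`es ramifi\'ee class after twisting by a crystalline
character, an argument familiar from \cite{GLS}. Related examples are
due to Ozeki \cite{Oz}.

\begin{proof}
We may take $E\in W(k)[[x_1]]$ and assume that $r=1$, since adding
variables changes neither $Y$ nor $\epsilon$.

Let $L/\QQ_p$ be a finite extension that contains all conjugates of $K$,
with residue field $k_L=\OOO_L/\Fm_L$. Let $\chi:G_K\to\OOO_K^\times$ be the
Lubin-Tate character of $\pi$, so $\chi(\rec\pi)=1$. For the embeddings
$\tau:K\to L$ choose integers $0\leq n_\tau\leq h-1$ whose sum over the $e$
embeddings above any given embedding of $k$ is $p-1$. The character
$\psi=\prod_\tau(\tau\chi)^{n_\tau}$ is crystalline and non-trivial. It is
trivial modulo $\Fm_L$, because the norm from $k$ to $\mathbb F_p$ has
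trivial $(p-1)$-st power on $k^\times$.

By local duality, the image of
$H^1(G_K,\OOO_L(\psi)(1))\to H^1(G_K,k_L(1))$ is the annihilator of the
kernel of $H^1(G_K,k_L)\to H^1(G_K,(L/\OOO_L)(\psi^{-1}))$. That kernel
consists of homomorphisms of the form $g\mapsto(\psi^{-1}(g)-1)c$, which
vanish on $\rec\pi$. Hence the Kummer class of $\pi$ lifts to an extension
$$
0\to\OOO_L(\psi)(1)\to T\to\OOO_L\to0.
$$
The Hodge-Tate weights $n_\tau+1$ of $L(\psi)(1)$ lie in $[1,h]$, and its
$H^0$ and $H^2$ vanish. So both $H^1$ and $H^1_f$ have dimension
$[K:\QQ_p]$ over $L$, by the Euler characteristic formula and
\cite[Corollary 3.8.4]{BK}. Thus $T$ is crystalline with weights in $[0,h]$.

Let $G_\infty$ be the absolute Galois group of $K(\pi^{1/p^\infty})$. The
extension $T/\Fm_LT$ splits over $G_\infty$ but not over $G_K$. The inverse
image $T'\subset T$ of a $G_\infty$-stable complement is a lattice that is
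stable under $G_\infty$ and not under $G_K$.

By \cite{BS2}, the lattice $T$ is dual to the \'etale realisation of an
$F$-crystal of height $\leq h$, whose window $M$ is the Kisin module of $T$.
By \cite[Proposition 2.1.12 and Lemma 2.1.15]{Ki}, the $G_\infty$-stable
lattices in $T[1/p]$ correspond to the windows isogenous to $M$. So
$T'\subset T$ comes from an isogeny $M\to M'$. The window $M'$ is
transversal, and it has height $\leq h$ because
$\FS[1/p]\cap\FS[1/E]=\FS$. If it were crystalline, the isogeny would be a
homomorphism of $F$-crystals by Proposition \ref{PrDescent}, and $T'$ would
be stable under $G_K$.
\end{proof}

\begin{Prop}
Let $p\geq3$ and $N\geq2$, and let $R=\ZZ_p$ with $E=p-u$. There are two
$F$-crystals of height $\leq2$ over $R$ whose windows agree modulo $u^N$,
but whose restrictions to $\ZZ/p^N\ZZ$ are not isomorphic.
\end{Prop}

\begin{proof}
For $a\in u^N\FS$ consider the window $A_a$ and its matrix $Y_a$ of Lemma
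\ref{LeDwork}:
$$
A_a=\begin{pmatrix}1&a\\0&E^2\end{pmatrix},\quad
Y_a=\begin{pmatrix}1&g\\0&\lambda^2\end{pmatrix},\quad
p^2g=\sum_{j\geq0}p^{-2j}\sigma^j\bigl(a\,\sigma(\lambda)^2\bigr).
$$
The upper right entry of the connection matrix is $-g'/\lambda^2$, and the
other entries have at most simple poles. So $A_a$ is transversal if and
only if the $\ZZ_p$-linear form $\ell(a)=p^2g'(p)$ vanishes.

For $\rho=1/p$ we have $|a|_\rho\leq p^{-N}$ and
$|\sigma(\lambda)-1|_\rho\leq p^{-2}$, and the terms of the sum with $j\geq1$
have norm at most $p^{2j-Np^j}\leq p^{-N-2}$. Hence
$|p^2g-a|_\rho\leq p^{-N-2}$, and $\ell(a)\equiv a'(p)$ modulo $p^{N+1}$.
Thus $\ell(u^NE)\in p^N\ZZ_p^\times$ and $\ell(u^{N+1})\in p^N\ZZ_p$.
So $\ell(a)=0$ for $a=u^{N+1}+cu^NE$ with a suitable $c\in\ZZ_p$.
By Theorem \ref{ThMain} both $A_0$ and $A_a$ are crystalline.

Suppose that $G$ is an isomorphism from $A_0$ to $A_a$ over $\FS_{N,2}$.
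As in Lemma \ref{LeDwork} we have $G=Y_aG(0)Y_0^{-1}$. The matrix
$G(0)\in\mathrm{GL}_2(\ZZ_p)$ commutes with $A_0(0)$, so it is diagonal.
Up to a unit, the upper right entry of $G$ is then
$$
\frac g{\lambda^2}\equiv\frac a{E^2}
=\Bigl(c+\frac uE\Bigr)\frac{u^N}E\mod u^{2N}.
$$
It lies in $\FS_{N,2}$ only if $u\in(E,u^N)$, which is false for $N\geq2$.
\end{proof}


\end{document}
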